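\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\bfx}{\mathbf x}
\newcommand{\tx}{\tilde{\mathbf x}}
\newcommand{\vv}{\mathbf v}
\newcommand{\yy}{\mathbf y}
\newcommand{\xxi}{\boldsymbol\xi}
\newcommand{\aal}{\boldsymbol\alpha}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Optimal convergence rates for three-dimensional shifted Green functions---at and around Wood anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast a shifted doubly periodic Helmholtz Green function can converge at Wood anomalies. Such a function is a lattice sum of point sources, each accompanied by weighted images placed below it. Previously known constructions converge algebraically in the truncation radius $A$. We show that an error $O(e^{-\omega(A)})$, with $\omega$ nondecreasing, can be achieved uniformly through the anomalies if and only if $\int_1^\infty\omega(r)r^{-4/3}dr<\infty$. The weights are explicit and independent of frequency, incidence angle and lattice, and no window is needed. For smooth windows and regular $\omega$, the condition is necessary even at a single Wood configuration. If the weights may depend on $A$ and have absolute sum at most $M$, where $3\le M\le e^A$, the best error for equispaced images is $\exp(-\Theta(A^{1/3}\log^{2/3}M))$. We also find the exact error at Wood anomalies for the $p$-th order finite-difference sums of Bruno, Shipman, Turc and Venakides, for every $p\ge1$. The new Green functions give uniquely solvable integral equations for sound-soft gratings at all frequencies.

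\medskip
\noindent{\bf Keywords}: periodic Green function, lattice sum, Wood anomaly, method of images, quasi-analyticity, boundary-integral equations
\end{abstract}

\section{Introduction}

The ``shifted Green function'' method was introduced by Bruno and Delourme~\cite{BD} for gratings in the plane, and extended to doubly periodic gratings in space by Bruno, Shipman, Turc and Venakides~\cite{BSTV2}. It supplies a quasi-periodic Green function at the Wood anomalies, where the classical one does not exist. Its known convergence rates there are algebraic. We show that much faster rates are possible, and we characterize them.

Let $\Lambda\subset\RR^2$ be a lattice with unit cell $Q$ of area $D$, let $k>0$ be the wavenumber and $\aal\in\RR^2$ the Bloch vector, and write $\bfx=(\tx,z)$. The classical Green function is given formally by
\begin{equation}\label{classical}
\sum_{\vv\in\Lambda}e^{-i\aal\cdot\vv}G(|\tx+\vv|,z)
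=\frac{i}{2D}\sum_{\xxi\in\Lambda^*}\frac{e^{i\xxi\cdot\tx+i\gamma|z|}}{\gamma},
\qquad G(r,z)=\frac{e^{ik\sqrt{r^2+z^2}}}{4\pi\sqrt{r^2+z^2}}.
\end{equation}
Here $\Lambda^*=\{\xxi:(\xxi-\aal)\cdot\vv\in2\pi\mathbb Z\text{ for all }\vv\in\Lambda\}$, and $\gamma=(k^2-|\xxi|^2)^{1/2}$ is nonnegative or positive imaginary. The pair $(k,\aal)$ is a \emph{Wood configuration} if $|\xxi|=k$ for some $\xxi\in\Lambda^*$.

Away from Wood configurations, smooth windowing makes the lattice sum converge superalgebraically~\cite{BSTV1}. To include them, reference~\cite{BSTV2} replaces $G$ by its $p$-th finite difference in $z$. Theorem~3.2 of that paper shows, for $p\ge3$ and each fixed $(k,\aal)$, that truncation at radius $A$ produces an error $O(A^{1-\lceil p/2\rceil})$ for a sharp cutoff and $O(A^{1/2-\lceil p/2\rceil})$ for a smooth one. The same differences underlie the solvers of~\cite{BL1,BM}, and the rates in the recent analysis~\cite{HLL} are again algebraic. There are other approaches to Wood anomalies, which treat the singular modes separately~\cite{BL2,MI}. In particular, Ewald's splitting~\cite{Ewald,BL2} converges faster than the sums studied here. It is not a sum of free-space Green functions, and our lower bounds do not concern it.

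We allow arbitrary weights for the images. Our main result, Theorems~\ref{thm:suff} and~\ref{thm:nec}, is that the rate $e^{-\omega(A)}$ can be attained uniformly through Wood anomalies exactly when
\begin{equation}\label{crit}
\int_1^\infty\frac{\omega(r)}{r^{4/3}}\,dr<\infty .
\end{equation}
For example, $\exp(-A^{1/3}/\log^\beta A)$ is attainable if and only if $\beta>1$. For the sums of~\cite{BSTV2} themselves we prove convergence for all $p\ge1$, with uniform constants. Their exact order at Wood anomalies is $A^{1/2-\lceil p/2\rceil}$ for both cutoffs, so the usual windows do not improve the order there.

Condition~\eqref{crit} is related to the theorems of Carleson, Rodr\'{\i}guez-Salinas and Korenblum on quasi-analyticity in discs and sectors~\cite{Car,Sal,Kor}. From that theory we borrow the use of an infinite product to build a flat function, and of a Laplace transform to widen a sector by $\pi$. The finite weight sequences of Section~\ref{sec:weights} adapt a construction of Borwein, Erd\'elyi and K\'os~\cite{BEK}.

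The paper is organized as follows. Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:main} treats finitely many shifts, proves that~\eqref{crit} is sufficient and necessary, relates accuracy to the size of the weights, and establishes unique solvability. Appendix~\ref{app} contains the function-theoretic lemma used in the necessity proof.

\section{Preliminaries}\label{sec:prelim}

A \emph{scheme} consists of shifts $0=s_0<s_1<\cdots$ tending to infinity and complex weights $a_q$, with $a_0=1$ and $\sum_q|a_q|(1+s_q)^n<\infty$ for every $n$. We set
\[
F(r,z)=\sum_qa_qG(r,z+s_q),\qquad
\sigma(\gamma)=\sum_qa_qe^{i\gamma s_q},\qquad \|a\|=\sum_q|a_q| .
\]
The symbol $\sigma$ is bounded and analytic in the upper half-plane and smooth up to the real axis, and $\sigma(iy)\to1$ as $y\to\infty$. The \emph{order} $p\le\infty$ of the scheme is the order of vanishing of $\sigma$ at $0$, that is, the least $n$ with $\sum a_qs_q^n\ne0$.

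A scheme is \emph{finite} if only finitely many weights are nonzero. It is \emph{equispaced} if $s_q=qd$ for some $d>0$; then $\sigma(\gamma)=P(e^{i\gamma d})$ with $P(\zeta)=\sum a_q\zeta^q$. The choice made in~\cite{BSTV2} is $P(\zeta)=(1-\zeta)^p$.

Let $\chi$ be a smooth real function equal to $1$ on $[0,r_1]$ and to $0$ on $[r_2,\infty)$, where $0<r_1<r_2$, and let $\kappa=-\chi'$. The two truncations of~\cite{BSTV2} are
\[
G^A=\sum_{|\vv|\le A}e^{-i\aal\cdot\vv}F(|\tx+\vv|,z),\qquad
\hat G^A=\sum_{\vv\in\Lambda}e^{-i\aal\cdot\vv}F(|\tx+\vv|,z)\,\chi\Big(\frac{|\tx+\vv|}A\Big).
\]
An estimate holds \emph{throughout the spectrum} if it is uniform for all $\aal$, for $k$ in any compact subset of $(0,\infty)$, and for $\bfx$ in any bounded set. Singular terms cancel in truncation errors once $A$ is large. The letters $c,C$ denote positive constants that may change from line to line, and $\omega:[1,\infty)\to[0,\infty)$ is always nondecreasing.

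For $z>0$, Weyl's plane-wave expansion of $G$ gives
\begin{equation}\label{weyl}
F(|\yy|,z)=\frac1{4\pi^2}\int_{\RR^2}\phi_z(k^2-|\xxi|^2)e^{i\xxi\cdot\yy}d\xxi,\qquad
\phi_z(w)=\frac{i\,\sigma(\sqrt w)\,e^{iz\sqrt w}}{2\sqrt w},
\end{equation}
where $\sqrt w$ is taken with $0\le\arg w<2\pi$. It follows that $G^A$ is a partial sum of the Fourier series, in the variable $\aal$, of
\begin{equation}\label{spectral}
\tilde G(\bfx)=\frac1D\sum_{\xxi\in\Lambda^*}\phi_z(k^2-|\xxi|^2)e^{i\xxi\cdot\tx}\qquad(z>0).
\end{equation}
If $p\ge1$, this function is continuous in $\aal$. If, in addition, $G^A$ converges throughout the spectrum, its limit therefore equals~\eqref{spectral} for $z>0$, even at Wood configurations. We then denote the limit by $\tilde G$ for all $z$. It is radiating, it solves the Helmholtz equation with sources of strength $a_qe^{i\aal\cdot\vv}$ at the points $(\vv,-s_q)$, and it is quasi-periodic by analytic continuation from $z>0$.

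\section{Shifted quasi-periodic Green functions}\label{sec:main}

\subsection{Exact convergence order for finitely many shifts}

We begin with two facts about the free-space kernel.

\begin{Lemma}\label{lem:G}
For real $s$ and integers $1\le n\le r$,
\begin{equation}\label{deriv}
|\partial_s^nG(r,s)|\le\frac1r\Big(2e^k\,\frac{|s|+\sqrt{nr}}r\Big)^n .
\end{equation}
For a scheme of order $p$ there is an asymptotic expansion
\begin{equation}\label{expansion}
F(r,z)\sim e^{ikr}\sum_{j\ge0}b_j(z)r^{-j-1}\qquad(r\to\infty),
\end{equation}
which converges to $F$ for large $r$ if the scheme is finite. Here $b_j=0$ if $2j<p$, and otherwise $b_j$ is a polynomial of degree exactly $2j-p$. For $p<\infty$ and $m=\lceil p/2\rceil$,
\[
b_m(z)=\frac{(ik/2)^m}{4\pi\,m!}\sum_qa_q(z+s_q)^{2m}.
\]
\end{Lemma}

\begin{proof}
For $|\im t|\le r/2$ the function $\rho=\sqrt{r^2+t^2}$ is analytic, $\re\rho\ge r/2$, and $\re\rho\,\im\rho=\re t\,\im t$. Hence $|G(r,t)|\le r^{-1}\exp(2k|\re t\,\im t|/r)$. On the circle about $s$ of radius $nr/(2|s|+2\sqrt{nr})\le r/2$ this is at most $r^{-1}e^{kn}$. Cauchy's estimate gives~\eqref{deriv}.

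With $u=1/r$ we have
\[
4\pi re^{-ikr}G(r,s)=\frac{\exp\big(ik(\sqrt{1+s^2u^2}-1)/u\big)}{\sqrt{1+s^2u^2}} .
\]
This function is analytic and uniformly bounded for $|u|\le1/(2+2s^2)$, and is bounded by $1$ for real $u$. Its Taylor remainder after $n$ terms is therefore at most $C_n(1+s^2)^nu^n$ for all $u>0$. It is a power series in $s^2u$ and $s^2u^2$, so the coefficient $B_j(s)$ of $u^j$ is an even polynomial with leading term $(iks^2/2)^j/j!$. Summation over $q$ gives~\eqref{expansion}, with
\[
4\pi b_j(z)=\sum_qa_qB_j(z+s_q)=\sum_{n\ge p}\frac{B_j^{(n)}(z)}{n!}\sum_qa_qs_q^n .
\]
The assertions about $b_j$ follow.
\end{proof}

\begin{Theorem}[Finite schemes; exact algebraic order]\label{thm:finite}
Let a finite scheme have order $p\ge1$, and let $m=\lceil p/2\rceil$. Then, throughout the spectrum,
\begin{multline}\label{asym}
\tilde G-\hat G^A=\frac{\sqrt{2\pi}\,e^{i\pi/4}\,b_m(z)}{D\,A^{m-1/2}}
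\sum_{\substack{\xxi\in\Lambda^*\\ k/2\le|\xxi|\le2k}}\frac{e^{ik\tx\cdot\xxi/|\xxi|}}{|\xxi|^{1/2}}
\int_0^\infty(1-\chi(t))\frac{e^{iA(k-|\xxi|)t}}{t^{m+1/2}}\,dt\\ +O(A^{-m}).
\end{multline}
The same formula holds for $G^A$, with $\chi$ replaced by the indicator of $[0,1]$. In particular, both errors are at most
\begin{equation}\label{uniform}
\frac{C}{A^m}\Big(1+\frac{A^{1/2}}{1+A\Delta}\Big),\qquad \Delta=\min_{\xxi\in\Lambda^*}\big|k-|\xxi|\big| .
\end{equation}
At every Wood configuration the order $A^{1/2-m}$ is exact for $G^A$, and for $\hat G^A$ if $\chi\le1$. At every non-Wood configuration with $\aal=0$ the order $A^{-m}$ is exact for $G^A$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:G}, $F(|\tx+\yy|,z)=e^{ik|\yy|}|\yy|^{-m-1}h(\yy)$ for large $|\yy|$. The amplitude $h$ is a smooth function of $1/|\yy|$ and $\yy/|\yy|$, with value $b_m(z)e^{ik\tx\cdot\yy/|\yy|}$ at $1/|\yy|=0$.

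Take a smooth $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $B>A+1$ put $W(r)=\psi(r-B)-\psi(r-A)$. An annulus of radius $r$ and width $1$ contains $O(r)$ lattice points. Thus smoothing the cutoff by $W$ costs $O(A^{-m})$, and Poisson summation gives
\[
G^B-G^A=\frac1D\sum_{\xxi\in\Lambda^*}I_{\xxi}+O(A^{-m}),\qquad
I_{\xxi}=\int_{\RR^2}\frac{W(|\yy|)h(\yy)}{|\yy|^{m+1}}e^{i(k|\yy|-\xxi\cdot\yy)}d\yy .
\]

If $|\xxi|\notin[k/2,2k]$, the gradient of the phase has modulus at least $c(1+|\xxi|)$. Integrate by parts three times. Apart from a factor $(1+|\xxi|)^{-3}$, the terms containing a derivative of $W$ are $O(|\yy|^{-m-1})$ and live on two annuli of width $1$, and the other terms are $O(|\yy|^{-m-4})$. Hence
\begin{equation}\label{nonstat}
|I_{\xxi}|\le CA^{-m}(1+|\xxi|)^{-3}.
\end{equation}

The number of remaining $\xxi$ is bounded. For these, stationary phase in the polar angle, whose error is $O(r^{-3/2})$, gives
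\begin{equation}\label{stat}
I_{\xxi}=b_m(z)\sqrt{\frac{2\pi}{|\xxi|}}\sum_\pm e^{\pm i(\frac\pi4+k\tx\cdot\xxi/|\xxi|)}\int W(r)\frac{e^{i(k\mp|\xxi|)r}}{r^{m+1/2}}dr+O(A^{-m-1/2}).
\end{equation}
The integral with frequency $k+|\xxi|$ is $O(A^{-m-1/2})$ by one integration by parts. In the other integral $W$ can be replaced by the indicator of $[A,B]$ at the same cost. Since $m\ge1$, the sums $G^A$ are uniformly Cauchy, and letting $B\to\infty$ proves the formula for $G^A$.

Replacing $\chi(|\tx+\vv|/A)$ by $\chi(|\vv|/A)$ changes $O(A^2)$ terms by $O(A^{-m-2})$ each. Thus $\hat G^A=\int\kappa(t)G^{At}dt+O(A^{-m})$, which gives~\eqref{asym}. An integration by parts in $t$ gives~\eqref{uniform}.

At a Wood configuration the integrals in~\eqref{asym} with $|\xxi|\ne k$ are $O(1/A)$. Those with $|\xxi|=k$ equal one positive constant, and they multiply the linearly independent functions $e^{i\xxi\cdot\tx}$. So the order $A^{1/2-m}$ is exact.

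Finally, consider a non-Wood configuration with $\aal=0$. Take $\tx=0$, $b_m(z)\ne0$, $B=A^2$, and $\psi$ such that $\mu=\int\psi'(s)e^{iks}ds\ne0$. Formula~\eqref{stat} holds for each fixed $\xxi\ne0$ and shows that $I_{\xxi}=o(A^{-m})$. By~\eqref{nonstat} the sum of these terms is $o(A^{-m})$. Radial integration by parts gives $|I_0|\sim2\pi k^{-1}|\mu b_m(z)|A^{-m}$. Since $D^{-1}\sum I_{\xxi}=\int\psi'(s)(G^{A+s}-G^{B+s})ds$, the error of $G^A$ cannot be $o(A^{-m})$.
\end{proof}

\subsection{Superalgebraic convergence throughout the spectrum}

To go beyond algebraic rates we replace $(1-\zeta)^p$ by a function with a zero of infinite order. Given $\delta_1\ge\delta_2\ge\dots>0$ with $S=\sum\delta_j<\infty$, let
\begin{equation}\label{product}
P(\zeta)=\prod_{j=1}^\infty\frac{(1+\delta_j)(1-\zeta)}{1+\delta_j-\zeta}=\sum_{q\ge0}a_q\zeta^q,\qquad N(x)=\#\{j:\delta_j\ge x\}.
\end{equation}
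The product is analytic outside $[1,\infty)$, its Taylor coefficients are real, and $a_0=1$.

\begin{Lemma}\label{lem:product}
For every $d>0$ the weights~\eqref{product} define an equispaced scheme of infinite order. For bounded $k$ and $z$, and every sufficiently large constant $L$, we have for large $r$
\begin{equation}\label{decay}
|F(r,z)|+\sum_{q>r^{2/3}}|a_q|\le Cr^{4/3}\exp\big(-N(Lr^{-1/3})\big).
\end{equation}
\end{Lemma}

\begin{proof}
Put $K_j=(\delta_1\cdots\delta_j)^{-1}$ and $K_0=1$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
K_{n+j}\ge(j/S)^jK_n .
\end{equation}
Write $u=1-\zeta\ne0$, and suppose that $\re u\ge-y$ with $0\le y\le|u|/2$. For $\delta>0$ we have
$|u+\delta|^2\ge|u|^2-2\delta y+\delta^2\ge\frac34\max(|u|,\delta)^2$. Consequently
\[
\Big|\frac u{u+\delta}\Big|\le\frac{2|u|}\delta,\qquad
\Big|\frac u{u+\delta}\Big|^2\le1+\frac{3\delta y}{|u|^2}.
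\]
Use the first bound for $j$ factors of $P$ and the second for the rest. This yields
\begin{equation}\label{Pbound}
|P(\zeta)|\le e^S(2|u|)^jK_j\exp(2Sy/|u|^2)\qquad(j\ge0).
\end{equation}

Let $R_n(\zeta)=P(\zeta)(1-\zeta)^{-n}=\sum_qa_q^{(n)}\zeta^q$. We claim that
\begin{equation}\label{Rbound}
|R_n^{(l)}(\zeta)|\le C^{n+l+1}K_{n+2l}\qquad(|\zeta|<1,\ n,l\ge0).
\end{equation}
Here $\re u>0$, so the case $l=0$ is~\eqref{Pbound} with $y=0$. For $l\ge1$ we use Cauchy's estimate on a circle of radius $y\le|u|/4$ about $\zeta$, on which~\eqref{Pbound} applies. If $l|u|\le1$, take $y=l|u|^2/4$ and $j=n+2l$. The resulting bound is
\[
C^{n+l+1}\,l!\,(l|u|^2)^{-l}|u|^{2l}K_{n+2l}\le C^{n+l+1}K_{n+2l}.
\]
If $l|u|>1$, take $y=|u|/4$ and $j=0$. The bound is then $C^{n+l+1}l!\,|u|^{-n-l}\le C^{n+l+1}l^{n+2l}$, which suffices by~\eqref{amgm}. This proves~\eqref{Rbound}.

It follows that $(1+q)^l|a_q^{(n)}|\le C^{n+l+1}K_{n+2l}$. Indeed, for $q\ge l$ use~\eqref{Rbound} and $q!/(q-l)!\ge(q/e)^l$; for $q<l$ use the bound on $R_n$ itself and~\eqref{amgm}. Replacing $l$ by $l+2$ and summing, we obtain
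\begin{equation}\label{moments}
\sum_q(1+q)^l|a_q^{(n)}|\le C^{n+l+1}K_{n+2l+4}.
\end{equation}
Thus the $a_q$ define a scheme, and its order is infinite by~\eqref{Pbound}.

Since $P=(1-\zeta)^nR_n$,
\[
F(r,z)=\sum_qa_q^{(n)}\sum_{j=0}^n(-1)^j\binom njG\big(r,z+(q+j)d\big).
\]
For $1\le n\le r$ the inner difference is at most $\big(C(q+\sqrt{nr})/r\big)^n$, by~\eqref{deriv}. By~\eqref{moments}, the left side of~\eqref{decay} is therefore at most
\[
C^{n+1}\big[K_{3n+4}\,r^{-n}+K_{n+4}\,(n/r)^{n/2}+K_{2n+4}\,r^{-2n/3}\big].
\]
Take $x=Lr^{-1/3}$ and $n=\lfloor(N(x)-4)/3\rfloor$. For large $r$ we have $1\le n\le S/x\le r$, and $K_j\le x^{-j}$ for $j\le3n+4$. The last display is then at most
\[
C^{n+1}x^{-4}\big[L^{-3n}+(S/L^3)^{n/2}+L^{-2n}\big].
\]
For large $L$ this is $O(r^{4/3}e^{-3n})$, and $3n\ge N(x)-6$.
\end{proof}

\begin{Theorem}[Attainable rates]\label{thm:suff}
Suppose that $\omega$ satisfies~\eqref{crit}. There are real weights $a_q$, depending only on $\omega$, such that for every $d>0$, every lattice and every window $\chi$, the equispaced shifted lattice sum converges absolutely and
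\[
|G^A-\tilde G|+|\hat G^A-\tilde G|=O(e^{-\omega(A)})
\]
throughout the spectrum. The estimate persists if the terms with $q>A^{2/3}$ are omitted from $G^A$ and $\hat G^A$.
\end{Theorem}

\begin{proof}
Let $n_j=\lceil\omega(8^j)\rceil+11j$ for $j\ge1$. By~\eqref{crit}, $\sum n_j2^{-j}<\infty$. Choose positive $\lambda_j\to\infty$ with $\sum n_j\lambda_j2^{-j}<\infty$. For the sequence $\delta$ take the numbers $\lambda_j2^{-j}$, each repeated $n_j$ times, in nonincreasing order.

Fix a large $L$. Given $r$, let $j$ be the least integer with $8^j\ge Lr$. For large $r$ we have $\lambda_j2^{-j}\ge Lr^{-1/3}$, so
$N(Lr^{-1/3})\ge n_j\ge\omega(Lr)+5\log r$.
The right side of~\eqref{decay} is thus $O(r^{-3}e^{-\omega(Lr)})$. Both truncations alter only terms with $|\tx+\vv|\ge cA$. Taking $L\ge1/c$ and summing proves the estimate. The omitted shifts contribute at most $CA^2\sum_{q>A^{2/3}}|a_q|=O(e^{-\omega(A)})$.
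\end{proof}

For instance, $\delta_j=1/(j\log^2(j+1))$ gives, by Lemma~\ref{lem:product}, the error $O(\exp(-cA^{1/3}/\log^2A))$.

\subsection{Necessity of the integral condition at Wood frequencies}\label{sec:nec}

Fix a Wood configuration $(k,\aal_0)$, a vector $\xxi_0\in\Lambda^*$ with $|\xxi_0|=k$, a neighborhood $V$ of $\aal_0$, and heights $0<z_1<z_2$. Put $\tau=z_2-z_1$. By a \emph{truncation of radius} $A\ge1$ we mean any sum
\[
T=\sum_{|\vv|\le A}\theta_{\vv}(\bfx)\,e^{-i\aal\cdot\vv}F(|\tx+\vv|,z)
\]
with measurable multipliers $|\theta_{\vv}|\le A$ that do not depend on $\aal$. Its \emph{local error} is the supremum of $|T-\tilde G|$ over $\bfx\in Q\times[z_1,z_2]$ and non-Wood $\aal\in V$, with $\tilde G$ given by~\eqref{spectral}. Both $G^A$ and $\hat G^A$ are truncations of radius $CA$.

The next lemma compares the two heights in order to isolate the branch point of $\gamma$.

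\begin{Lemma}\label{lem:H}
For sufficiently small $\delta>0$ there is a constant $C$ with the following property. For every scheme and every truncation of radius $A$ with local error $E$, there is a function $H$, analytic for $|\gamma|^2\le\delta$, such that
\[
|H(\gamma)|\le C\|a\|A^3e^{CA|\im\gamma^2|},
\]
and such that, for $0<\gamma\le\sqrt\delta$,
\[
|H(-i\gamma)|\le CE,\qquad
\Big|H(\gamma)-\sigma(\gamma)e^{i\gamma z_1}\frac{\sin\gamma\tau}\gamma\Big|\le CE .
\]
\end{Lemma}

\begin{proof}
For $|w|\le\delta$ let $\xxi(w)=(1-w/k^2)^{1/2}\xxi_0$. Evaluate $T$ at $\aal=\aal_0+\xxi(w)-\xxi_0$ and set
$h_z(w)=\int_QTe^{-i\xxi(w)\cdot\tx}d\tx$.
This function is analytic in $w$ and bounded by $C\|a\|A^3e^{CA|\im w|}$. By~\eqref{spectral}, $|h_z(w)-\phi_z(w)|\le DE$ for all but finitely many $w\in[-\delta,\delta]$, and so by continuity for all nonzero $w$ in this interval. Put
\[
H(\gamma)=e^{-i\gamma\tau}h_{z_1}(\gamma^2)-h_{z_2}(\gamma^2).
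\]
The assertions follow from $\phi_{z_2}(w)=e^{i\tau\sqrt w}\phi_{z_1}(w)$.
\end{proof}

Call $\omega$ \emph{regular} if it is a convex function of $\log r$, $\omega(r)/\log r\to\infty$, and $\omega(r)=O(\sqrt r)$. The functions $r^{1/3}/\log^\beta r$ are regular after modification on a bounded interval.

\begin{Theorem}[No other rates are attainable]\label{thm:nec}
Condition~\eqref{crit} holds if some scheme has either of the following properties.
\begin{enumerate}
\item[(a)] For each large $A$ there is a truncation of radius $CA$ with local error $O(e^{-\omega(A)})$.
\item[(b)] The function $\omega$ is regular and, at the single configuration $(k,\aal_0)$, the sums $\hat G^A$ converge uniformly on $Q\times[z_1,z_2]$ with error $O(e^{-\omega(A)})$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In case (a), apply Lemma~\ref{lem:unique} of the appendix to
\[
Y(w)=\sigma(\sqrt w)e^{iz_1\sqrt w}\,\frac{\sin(\tau\sqrt w)}{\sqrt w},\qquad g_A(w)=H(\gamma),
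\]
where $\gamma$ is the square root of $w$ in the closed fourth quadrant. Lemma~\ref{lem:H} supplies the hypotheses.

Consider case (b). Unfolding the lattice sum gives
\[
I(A):=\int_Q\hat G^Ae^{-i\xxi_0\cdot\tx}d\tx=\int_0^\infty\chi(r/A)\Psi(r)\,dr,\qquad
\Psi(r)=2\pi rF(r,z)J_0(kr).
\]

\emph{Step 1: the order is infinite.} By~\eqref{expansion} and the asymptotic expansion of the Bessel function $J_0$,
\[
\Psi(r)\sim\sum_{j\ge0}\big(\beta_j(z)+\beta_j^*(z)e^{2ikr}\big)r^{-j-1/2}.
\]
Here $\beta_j$ is a linear combination of $b_0,\dots,b_j$ in which $b_j$ has a nonzero coefficient. Hence $\beta_j$ is a nonzero polynomial if $2j\ge p$. The function $\chi_1(t)=\chi(t/2)-\chi(t)$ is smooth, nonzero and compactly supported in $(0,\infty)$. The oscillatory terms are therefore negligible in $I(2A)-I(A)$, and
\[
I(2A)-I(A)\sim\sum_j\beta_j(z)A^{1/2-j}\int\chi_1(t)t^{-j-1/2}dt .
\]
By the Weierstrass approximation theorem in the variable $1/t$, infinitely many of these integrals are nonzero. The left side decays superalgebraically for all $z\in[z_1,z_2]$, so $p=\infty$.

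Consequently $F$ decays rapidly, and $\phi_z(w)=O(|w|^n)$ at $0$ for every $n$. By~\eqref{weyl}, $I(\infty)=\phi_z(0)=0$, and hence $I(A)=O(e^{-\omega(A)})$. Now fix $z\in[z_1,z_2]$ with $\sum a_q/(z+s_q)\ne0$. This is possible because the sum is analytic for $z>0$ and unbounded as $z\to0$.

\emph{Step 2: a function on a slit disc.} By~\eqref{weyl}, $\int\Psi(r)J_0(\nu r)dr$ is the mean of $\phi_z(k^2-|\xxi|^2)$ over the circle $|\xxi-\xxi_0|=\nu$. Thus, for $0<\nu<k$,
\begin{equation}\label{mean}
\int_0^\infty\Psi(r)J_0(\nu r)\,dr=\frac1\pi\int_0^\pi\phi_z(2k\nu\cos\theta-\nu^2)\,d\theta=X(\nu)+X(-\nu),
\end{equation}
where
\[
X(\nu)=\frac1\pi\int_0^1\frac{\phi_z\big(u\nu(2k-\nu)\big)}{(1-u)^{1/2}(u+\varrho)^{1/2}}\,du,\qquad \varrho=\frac{2k+\nu}{2k-\nu},
\]
with principal roots in the denominator. To verify the second equality, use $w=2k\nu\cos\theta-\nu^2$ as the variable, split the integral at $w=0$, and rescale each part to $[0,1]$.

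We have $\im(\nu(2k-\nu))=2(k-\re\nu)\im\nu$ and $\im\varrho=4k\im\nu/|2k-\nu|^2$. Also $\re\varrho\ge1/3$ for $|\nu|<k$. Hence $X$ is analytic on the union of the slit disc $\{|\nu|<k\}\setminus[0,k)$ and the open second quadrant. On the slit disc it is bounded, continuous up to the upper edge of the slit, and $O(|\nu|^n)$ for every $n$. The function
\[
Y(\nu)=\int\kappa(t)X(\nu/t)\,dt
\]
has the same properties, with radius $kr_1$.

To see that $Y\not\equiv0$, let $\nu=se^{3\pi i/4}$ with $s\to\infty$. Then $\nu(2k-\nu)\sim is^2$, $\varrho\to-1$ and $\im\varrho\ge c/s$. Moreover $|\phi_z(w)|\le Ce^{-c\sqrt{|w|}}$ in the second quadrant. The part $u\ge1/2$ of the integral defining $X$ is thus exponentially small. In the other part, the substitution $u=y/s^2$ and dominated convergence give
\[
s^2X(se^{3\pi i/4})\to\frac1{\pi i}\int_0^\infty\phi_z(iy)\,dy=\frac1\pi\sum_q\frac{a_q}{z+s_q}\ne0 .
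\]
On this ray $X$ is therefore a nonzero integrable function of $\log s$, and $Y$ is its convolution with a nonzero compactly supported function. The Fourier transform of the latter has isolated zeros, so $Y\not\equiv0$ on the ray. By analyticity, $Y\not\equiv0$ on the slit disc.

\emph{Step 3: derivative bounds.} We have $I'(A)=\int\kappa(t)\,t\,\Psi(At)\,dt$. For real $|\nu|<kr_1$, equation~\eqref{mean} and integration by parts give
\[
Y(\nu)+Y(-\nu)=\int_0^\infty I'(A)J_0(\nu A)\,dA=\nu\int_0^\infty I(A)J_1(\nu A)\,dA .
\]
By Bessel's integral for $J_1$, this equals $Z(\nu)+Z(-\nu)$, where
\[
Z(\nu)=\frac\nu{\pi i}\int_0^\infty\!\!\int_0^{\pi/2}I(A)e^{i\nu A\sin\theta}\sin\theta\,d\theta\,dA .
\]
The function $Y-Z$ is analytic in the upper half-disc, continuous up to the diameter, and odd there. By Morera's theorem its odd extension is analytic in the whole disc.

Let $\delta=kr_1/2$ and $M_n=\sup_{r\ge1}r^ne^{-\omega(r)}$. This sequence is nondecreasing and log-convex. Taking $r=n^2$ shows that $M_n\ge c^{n+1}n^{2n}$. Differentiating $Z$ under the integral, and applying Cauchy's estimate to the extension of $Y-Z$, we find that $Y$ is smooth on $[-\delta,\delta]$ and that $|Y^{(n)}|\le C^{n+1}M_{n+2}$ there. All these derivatives vanish at $0$.

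\emph{Step 4: approximation.} Choose a cutoff $\vartheta$ supported in $(-\delta,\delta)$, equal to $1$ on $[-\delta/2,\delta/2]$, with $|\vartheta^{(n)}|\le C^{n+1}n^{2n}$ \cite[Section 1.3]{Hor}. Let $Y_0=\vartheta Y$ for $\nu>0$ and $Y_0=0$ for $\nu\le0$. This function is smooth. Leibniz's rule and $M_{j+2}M_{n-j}\le M_0M_{n+2}$ give $|Y_0^{(n)}|\le C^{n+1}M_{n+2}$. So its Fourier transform satisfies
\[
|\widehat{Y_0}(s)|\le CM_{n+2}(C_0/|s|)^n\qquad(n\ge0).
\]
Let $\lambda$ be the slope of a supporting line of $x\mapsto\omega(e^x)$ at $x=\log A$, so that $r^\lambda e^{-\omega(r)}\le A^\lambda e^{-\omega(A)}$ for $r\ge1$. For large $A$ we have $n:=\lfloor\lambda\rfloor-2\ge2$ and $M_{n+2}\le A^{n+3}e^{-\omega(A)}$. Hence the entire function
\[
g_A(\nu)=\frac1{2\pi}\int_{|s|\le C_0A}\widehat{Y_0}(s)e^{is\nu}ds
\]
differs from $Y_0$ by $O(A^4e^{-\omega(A)})$ on the real axis. It is bounded by $Ce^{C_0A|\im\nu|}$. Lemma~\ref{lem:unique}, applied on the disc of radius $\delta/2$, gives~\eqref{crit}.
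\end{proof}

\subsection{Accuracy and the size of the weights}\label{sec:weights}

In a computation the scheme, and with it the Green function $\tilde G$, may be chosen after $A$. The quantity $\|a\|$ should then be restricted, since it measures the cancellation in the sum.

\begin{Theorem}[Optimal error for weights of given size]\label{thm:weights}
Fix $\Lambda$, $d$, a compact range of $k$, a bounded range of $\bfx$, and the data of Section~\ref{sec:nec}. There are $c,C>0$ such that the following hold for all large $A$ and $3\le M\le e^A$, with $\Phi=A^{1/3}(\log M)^{2/3}$.
\begin{enumerate}
\item[(a)] Some finite equispaced scheme with $\|a\|\le M$ satisfies $|G^A-\tilde G|\le e^{-c\Phi}$ on these ranges, for all $\aal$.
\item[(b)] For every equispaced scheme with $\|a\|\le M$, every truncation of radius $A$ has local error at least $e^{-C\Phi}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
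(a) As in~\cite{BEK}, we use quadratically growing exponents. For $0\le j<N$ let $q_j=1+9j^2$, and put
\[
P_N(\zeta)=1-\sum_{j<N}\lambda_j\zeta^{q_j},\qquad \lambda_j=\prod_{l<N,\ l\ne j}\frac{q_l}{q_l-q_j}.
\]
By Lagrange interpolation, $P_N$ has a zero of order $N$ at $1$. Each $|\lambda_j|$ increases with $N$. With $b=\sinh(\pi/3)/(\pi/3)$, the product formulas for $\sinh$ and $\sin$ show that its limit is $b$ for $j=0$ and $2b/(1+9j^2)$ for $j\ge1$. Thus
\[
\sum_j|\lambda_j|\le b\sum_{j\in\mathbb Z}\frac1{1+9j^2}=\cosh\frac\pi3<2 .
\]

For a small constant $\varepsilon\le1/2$ take
\[
\ell=\lfloor\min(\log_3M,\varepsilon A)\rfloor,\qquad N=\lfloor(\varepsilon A/\ell)^{1/3}\rfloor,\qquad P=P_N^\ell .
\]
Then $\|a\|\le3^\ell\le M$, the order is $n=N\ell\le\varepsilon A$, and $\deg P\le9N^2\ell\le9\sqrt{\varepsilon nA}$. Taylor's formula and~\eqref{deriv} give, for $r\ge A/2$,
\[
|F(r,z)|\le3^\ell\,\frac{(d\deg P)^n}{n!}\big(C\sqrt{n/r}\big)^n\le(C_0\varepsilon A/r)^{n/2},
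\]
with $C_0$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C_0\varepsilon\le e^{-2}/2$. Then $n\ge c\Phi$, and summation over $|\vv|>A$ bounds the error by $CA^2e^{-n}$. This proves (a).

(b) Suppose that the local error is at most $e^{-L\Phi}$. Note that $\log(MA)\le C\Phi$ and $\Phi\le A$. Take $\delta$ small in Lemma~\ref{lem:H}, and put $\rho=\sqrt{\delta\Phi/A}$. Then $|H|\le e^{C\Phi}$ on the disc $|\gamma|\le\rho$, and $|H|\le Ce^{-L\Phi}$ on the radius $[0,-i\rho]$. Seen from $(0,\rho/2]$, this radius has harmonic measure at least an absolute constant $\theta>0$. The two-constants theorem and Lemma~\ref{lem:H} give $|\sigma|\le e^{(C-\theta L)\Phi}$ on $(0,\rho/2]$. By Jensen's inequality,
\[
0=\log|P(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|P(e^{it})|\,dt\le\log M+\frac{\rho d}{4\pi}(C-\theta L)\Phi .
\]
Since $\rho\Phi=\sqrt\delta\log M$, the number $L$ is bounded by a constant.
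\end{proof}

In particular, $O(A^{1/3})$ images per source, with $\|a\|\le3$, give the error $e^{-cA^{1/3}}$. An error $e^{-cA}$ is possible, but only with exponentially large weights. We do not determine the best constants $c$ and $C$.

\subsection{Complete Green function and uniquely solvable integral equations}

Take a scheme from Theorem~\ref{thm:finite} or Theorem~\ref{thm:suff}. Let $U$ be the set of $\xxi\in\Lambda^*$ whose coefficient in~\eqref{spectral} vanishes. It is finite because $\sigma(iy)\to1$. Following~\cite{BD,BSTV2}, we restore these modes by setting
\[
\mathcal G=\tilde G+\sum_{\xxi\in U}e^{i\xxi\cdot\tx+i\gamma z}.
\]
Let $\Gamma$ be the graph of a smooth $\Lambda$-periodic function $f$, with upward normal $n$, and let $\Gamma^{per}$ be its part over $Q$. For $\eta>0$ the sound-soft scattering problem leads to the equation
\begin{equation}\label{bie}
\frac{\varphi(\bfx)}2+\int_{\Gamma^{per}}\Big(\frac\partial{\partial n(\bfx')}-i\eta\Big)\mathcal G(\bfx-\bfx')\,\varphi(\bfx')\,ds(\bfx')=-u^{inc}(\bfx)
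\end{equation}
on $\Gamma^{per}$. We use two known results, both valid at Wood configurations. First, a radiating quasi-periodic solution above $\Gamma$ that vanishes on $\Gamma$ is zero (see~\cite{Petit} and~\cite[Section 3.4]{BSTV2}). Second,~\eqref{bie} is uniquely solvable for the scheme $P=(1-\zeta)^3$ if its step $d$ satisfies $e^{i\gamma d}\ne1$ for all modes with $\gamma\ne0$~\cite[Theorem 3.3]{BSTV2}.

\begin{Theorem}
For each of the above schemes and all $(k,\aal)$, equation~\eqref{bie} has a unique solution in $L^2(\Gamma^{per})$.
\end{Theorem}

\begin{proof}
The images of points of $\Gamma$ lie strictly below $\Gamma$. The integral operator is therefore weakly singular, and by the Fredholm alternative it suffices to prove injectivity. A solution $\varphi$ of the homogeneous equation is smooth. Its potential is radiating and vanishes on $\Gamma$, so it vanishes above $\Gamma$. Its Rayleigh coefficients are nonzero multiples of
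\[
\int_{\Gamma^{per}}\varphi(\bfx')\Big(\frac\partial{\partial n(\bfx')}-i\eta\Big)e^{-i\xxi\cdot\tx'-i\gamma z'}ds(\bfx'),\qquad\xxi\in\Lambda^*,
\]
so these integrals are all zero. Now form the potential of $\varphi$ with the complete Green function for $P=(1-\zeta)^3$ and an admissible step. Its Rayleigh coefficients are multiples of the same integrals. It thus vanishes for $z>\max f$ and, by analyticity, everywhere above $\Gamma$. Hence $\varphi$ solves the homogeneous equation for that scheme as well, and $\varphi=0$.
\end{proof}

\appendix
\section{Appendix: A uniqueness lemma on a slit disc}\label{app}

The following is a local, one-sided variant of the sectorial uniqueness theorems of~\cite{Sal,Kor}.

\begin{Lemma}\label{lem:unique}
Let $Y\not\equiv0$ be bounded and analytic in $\{|w|<\delta\}\setminus[0,\delta)$, and continuous up to $(0,\delta)$ from above. Suppose that for each large $A$ there is a function $g_A$, analytic in the lower half of the disc and continuous up to $(-\delta,\delta)$, such that $|g_A(w)|\le A^Ce^{CA|\im w|}$ and
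\[
|g_A(-w)|+|g_A(w)-Y(w+i0)|\le A^Ce^{-\omega(A)}\qquad(0<w<\delta).
\]
Then~\eqref{crit} holds.
\end{Lemma}

\begin{proof}
The map $w=\delta(1-\sqrt{1-\nu})/(1+\sqrt{1-\nu})$, with the principal root, takes $\CC\setminus[1,\infty)$ conformally onto the disc. It fixes $0$ and is real and increasing on $(-\infty,1)$. Compose $Y$ and $g_A$ with it and multiply both by $(1+\sqrt{1-\nu})^{-4}$. We may then assume that $Y$ is analytic in $\CC\setminus[0,\infty)$, that $|Y(\nu)|\le C(1+|\nu|)^{-2}$, and that the hypotheses on $g_A$ hold for $|\nu|\le1/2$ with a constant $C_1$.

For $0<\theta<2\pi$ define
\[
\mathcal U(t)=\int_0^{e^{i\theta}\infty}Y(\nu)e^{-it\nu}d\nu,\qquad-\pi-\theta<\arg t<-\theta .
\]
By Cauchy's theorem these functions agree on overlaps. They define a bounded analytic function on the sector $-3\pi<\arg t<0$ of the Riemann surface of the logarithm. It is not identically zero, because the Laplace transform is injective. Thus $\mathcal U(\zeta^3)$ is a nonzero bounded analytic function for $\im\zeta<0$. Such a function has a finite logarithmic integral on each horizontal line~\cite[Chapter II]{Gar}, so
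\begin{equation}\label{logint}
\int_{\RR}\frac{\big|\log|\mathcal U((x-i)^3)|\big|}{1+x^2}\,dx<\infty .
\end{equation}

Let $t=(x-i)^3$ with $x$ large and positive, and let $A=x^3/(4C_1)$. Then $C_1A\le\frac12\re t$ and $\im t\le-2x^2$. Letting $\theta\to0$ gives
\[
\mathcal U(t)=\int_0^{1/4}g_A(\nu)e^{-it\nu}d\nu+O\big(A^{C_1}e^{-\omega(A)}+e^{-x^2/2}\big).
\]
Replace the path by the segment $[0,-i/4]$ followed by the quarter circle from $-i/4$ to $1/4$. On the quarter circle the integrand is at most
\[
A^{C_1}\exp\big(-\tfrac12\re t\,|\im\nu|-2x^2\re\nu\big)\le A^{C_1}e^{-x^2/2}.
\]
The function $g_A(\nu)e^{-iC_1A\nu}$ is bounded by $A^{C_1}$ in the lower half-disc of radius $1/2$, and by $A^{C_1}e^{-\omega(A)}$ on $(-1/2,0)$. Seen from $(0,-i/4]$, that interval has half the harmonic measure of the diameter, which is bounded below. By the two-constants theorem, the integrand on the segment is at most $A^{C_1}e^{-c\omega(A)}$. Altogether,
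\[
|\mathcal U((x-i)^3)|\le x^Ce^{-c\mu(x)},\qquad\mu(x)=\min\big\{\omega(x^3/(4C_1)),\,x^2\big\}.
\]
By~\eqref{logint}, $\int^\infty\mu(x)x^{-2}dx<\infty$. Since $\mu$ is nondecreasing, this forces $\mu(x)=o(x)$, so $\mu(x)=\omega(x^3/(4C_1))$ for large $x$. The substitution $r=x^3/(4C_1)$ gives~\eqref{crit}.
\end{proof}

\end{document}
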